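\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\pt{\partial}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title[An elementary proof of stability for the Laplacian flow]
{An elementary proof of the stability of torsion-free
\texorpdfstring{{\boldmath $\GG_2$}}{G2} structures along the Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lotay and Wei: on a compact $7$-manifold,
the Laplacian flow started near a torsion-free $\GG_2$ structure $\bar\varphi$,
and in its cohomology class, exists for all time and converges smoothly to the
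pull-back of $\bar\varphi$ by a diffeomorphism isotopic to the identity. We
construct the flow for all times at once from ordinary differential equations,
which are controlled by a single energy inequality. The proof needs no
short-time existence theorem, parabolic regularity theory, curvature estimate or
compactness theorem for $\GG_2$ structures.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Laplacian flow near its stationary points. Their
dynamical stability is known, but the existing proofs rest on a substantial
analytic theory of the flow. We show that it follows in a few pages from Hodge
theory, the Sobolev and Gagliardo--Nirenberg inequalities, and ordinary
differential equations.

\medskip

Let $M$ be a compact $7$-manifold without boundary. A $\GG_2$ structure on $M$
is a smooth positive $3$-form $\varphi$. It determines a metric $g_\varphi$, a
Hodge star $*_\varphi$ and a Hodge Laplacian
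$\Delta_\varphi=dd^*_\varphi+d^*_\varphi d$. One calls $\varphi$ torsion-free if
it is parallel for $g_\varphi$, in which case the holonomy of $g_\varphi$ lies
in $\GG_2$; see \cite{Joyce}. As a way of searching for such structures, Bryant
\cite{Bryant} introduced the Laplacian flow
\begin{equation}\label{flow}
 \pt_t\varphi=\Delta_\varphi\varphi,\qquad d\varphi=0,\qquad
 \varphi(0)=\varphi_0 .
\end{equation}
Bryant and Xu \cite{BX} proved short-time existence and uniqueness. Following
DeTurck \cite{DeTurck}, they added a Lie derivative along a vector field $V$
depending on the unknown, and solved the resulting Laplacian--DeTurck flow
\begin{equation}\label{deturck}
 \pt_t\tilde\varphi=\Delta_{\tilde\varphi}\tilde\varphi+\cL_V\tilde\varphi,
 \qquad d\tilde\varphi=0,\qquad \tilde\varphi(0)=\varphi_0
\end{equation}
by the Nash--Moser theorem.

Write $[\bar\varphi]_+$ for the set of closed $\GG_2$ structures cohomologous to
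$\bar\varphi$, and $\Diff^0(M)$ for the group of diffeomorphisms isotopic to the
identity. The following result was expected by Bryant \cite{Bryant} and is the
main theorem of Lotay and Wei \cite{LW}. They require smallness in $C^9$, which
implies the smallness assumed here.

\begin{thm}\label{thm-main}
For every torsion-free $\GG_2$ structure $\bar\varphi$ on a compact $7$-manifold
$M$ there is a $\delta>0$ with the following property. If
$\varphi_0\in[\bar\varphi]_+$ and $\|\varphi_0-\bar\varphi\|_{W^{6,2}}<\delta$,
then \eqref{flow} has a unique smooth solution $\varphi(t)$, defined for all
$t\in[0,\infty)$, and there is a $\phi_\infty\in\Diff^0(M)$ such that
$\varphi(t)\to\phi_\infty^*\bar\varphi$ exponentially in every $C^k$-norm as
$t\to\infty$.
\end{thm}

The proof in \cite{LW} starts from the Bryant--Xu solution and keeps it near
$\bar\varphi$ until time $1$ by maximum principle estimates for curvature and
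torsion. A chain of integral estimates then gives convergence of
\eqref{deturck} in a fixed $C^k$-norm. Smooth convergence of \eqref{flow} is
deduced from the Shi-type estimates and the compactness theorem of
\cite{LWShi}. An earlier preprint of Xu and Ye \cite{XY} approaches stability
through a linear parabolic theory for closed forms in H\"older spaces and a
Moser-type maximum principle. Bedulli and Vezzoni \cite{BV} recover the
stability of \eqref{deturck} from a general theorem built on Nash--Moser
well-posedness, and refer to \cite{LW} for the convergence of \eqref{flow}.
Recently Li and Li \cite{LL} showed that smallness in $C^0$ suffices, by proving
a smoothing estimate on $(0,1]$ and then applying \cite{LW}. We do not reprove
their smoothing estimate.

Like these authors, we fix a gauge and use the spectral gap of the Hodge
Laplacian on exact forms. Three observations remove the rest of the machinery.
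\begin{enumerate}
\item One inequality controls every Sobolev norm, on a $C^1$-ball whose radius
\emph{does not depend on the order of the norm}. All derivatives therefore decay
together, and the convergence never has to be upgraded.
\item This inequality holds for all exact forms in the ball, not only for
solutions, and it survives projection onto finitely many exact eigenforms. Hence
it \emph{produces} the global solution. Exactness is built into the
approximation, so it does not matter that \eqref{deturck} is parabolic only in
closed directions.
\item After the change of time $s=t/(1+t)$, the gauge vector field is smooth up
to $s=1$. The limit $\phi_\infty$ is then the endpoint of an ordinary isotopy.
\end{enumerate}

Several ingredients are borrowed. Our gauge is the linearisation at
$\bar\varphi$, in closed directions, of the one in \cite{BX}, and the identity
\eqref{B0} behind it comes from that paper. The idea of building a simpler gauge
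directly from such an identity is due to Xu and Ye \cite{XY}. The shape of the
equation in Lemma \ref{lem-gauge} is that of \cite[Lemma 4.1]{LW}, with the
nonlinear term written as in \cite[Lemma 3.1]{LL}. The $L^2$ decay, which
corresponds to $m=0$ in Lemma \ref{lem-energy}, appears in \cite{XY} and
\cite[Lemma 4.2]{LW}. Galerkin's method and Moser's product estimates are
classical; see \cite{Lions,Taylor}.

\medskip

In \S\ref{sec-prelim} we state the standard facts that we use. We also give a
short proof of uniqueness there, so that no analytic result about the flow has
to be quoted. In \S\ref{sec-estimate} we fix the gauge and prove the energy
inequality. In \S\ref{sec-proof} we solve \eqref{deturck} and deduce Theorem
\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We begin with three facts about $\GG_2$ structures, for which we refer to
\cite{Bryant}. A $3$-form $\varphi$ is positive if at each point it equals
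\[
 e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\]
in some coframe, which is then oriented and orthonormal for $g_\varphi$.
Positivity is an open condition. The map $\Theta(\varphi)=*_\varphi\varphi$ is
pointwise and smooth, and it commutes with linear isomorphisms between tangent
spaces. We write $\psi=\Theta(\varphi)$. In dimension $7$ we have
$*_\varphi^2=1$, and $d^*_\varphi=-{*_\varphi}d{*_\varphi}$ on $3$-forms.

First, the operator $\beta\mapsto*_\varphi(\beta\wedge\varphi)$ splits the
$2$-forms into eigenspaces $\Lambda^2_7$ and $\Lambda^2_{14}$, with eigenvalues
$2$ and $-1$. The map
$X\mapsto X\lrcorner\varphi=*_\varphi(X^\flat\wedge\psi)$ is an isomorphism
$TM\to\Lambda^2_7$. In particular, for any $1$-form $\xi$ and $2$-form $\beta$,
\begin{equation}\label{two-forms}
 *_\varphi(\xi\wedge\psi)\in\Lambda^2_7,\qquad
 \beta+*_\varphi(\beta\wedge\varphi)\in\Lambda^2_7 .
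\end{equation}

Second, every $3$-form $\theta$ can be written uniquely as
\begin{equation}\label{three-forms}
 \theta=3f\varphi+*_\varphi(\alpha\wedge\varphi)+\gamma,
\end{equation}
where $f$ is a function, $\alpha$ is a $1$-form and
$\gamma\wedge\varphi=0=\gamma\wedge\psi$. In these terms, Joyce's formula for
the derivative of $\Theta$ (see also \cite[\S10.3]{Joyce}) is
\begin{equation}\label{DTheta}
 D\Theta_\varphi(\theta)=4f\psi+\alpha\wedge\varphi-*_\varphi\gamma
 =-{*_\varphi}\theta+7f\psi+2\alpha\wedge\varphi .
\end{equation}

Third, let $\varphi$ be closed and put $\tau=d^*_\varphi\varphi$, so that
$\Delta_\varphi\varphi=d\tau$ and $*_\varphi\tau=-d\psi$. Then the decomposition
\eqref{three-forms} of $d\tau$ has $3f=\frac17|\tau|^2_{g_\varphi}$ and
$\alpha=0$, whence
\begin{equation}\label{dtau}
 D\Theta_\varphi(d\tau)=-{*_\varphi}d\tau+\tfrac13|\tau|_{g_\varphi}^2\psi .
\end{equation}
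This last formula is needed only for uniqueness.

\medskip

We turn to the analytic facts. Fix a torsion-free $\bar\varphi$ and put
$\bar\psi=\Theta(\bar\varphi)$. The unadorned symbols $\nabla$, $*$, $d^*$ and
$\Delta=dd^*+d^*d$ refer to $g_{\bar\varphi}$, as do all norms unless we say
otherwise. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$
norm and inner product.

Let $\cE=d\Omega^2(M)$ be the space of smooth exact $3$-forms. By Hodge theory
and the elliptic estimates for $\Delta$ (see \cite[Chapter 6]{Warner}), $\cE$ is
closed in the $C^\infty$ topology and has a complete $L^2$-orthonormal system of
eigenforms $\omega_1,\omega_2,\dots$ of $\Delta$, with eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots$. Moreover, for each integer $m\ge0$,
\begin{equation}\label{equiv}
 \|\Delta^m\eta\|\ \text{ and }\ \|\eta\|_{W^{2m,2}}
 \ \text{ are equivalent norms on }\cE,
\end{equation}
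and there is a constant $K>0$ such that
\begin{equation}\label{poincare}
 \lambda_1\|\eta\|^2\le\langle\Delta\eta,\eta\rangle=\|d^*\eta\|^2,\qquad
 \|\nabla\eta\|\le K\|d^*\eta\|\qquad(\eta\in\cE).
\end{equation}
For all $\kappa,\lambda>0$ we have
$\lambda^{2m}\le\kappa\lambda^{2m+1}+\kappa^{-2m}$, so expanding in eigenforms
gives
\begin{equation}\label{interp}
 \|\Delta^m\eta\|^2\le\kappa\|d^*\Delta^m\eta\|^2+\kappa^{-2m}\|\eta\|^2
 \qquad(\eta\in\cE).
\end{equation}

We use the Sobolev embedding $W^{k+4,2}\subset C^k$ and the Gagliardo--Nirenberg
inequality for a tensor $u$,
\[
 \|\nabla^ju\|_{L^{2l/j}}\le C\|u\|_{C^0}^{1-j/l}\|\nabla^lu\|^{j/l}
 \qquad(0<j<l);
\]
see \cite[\S12]{Hamilton}. Together with H\"older's inequality, the latter gives
\begin{equation}\label{moser}
 \bigl\|\,|\nabla^{l_1}u|\cdots|\nabla^{l_r}u|\,\bigr\|
 \le C\|u\|_{C^0}^{r-1}\|\nabla^lu\|,\qquad l=l_1+\dots+l_r,
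\end{equation}
for $r\ge1$ and $l_1,\dots,l_r\ge0$, with $C$ independent of $u$.

\medskip

We close the section with uniqueness, which is due to Bryant and Xu \cite{BX}.
It was reproved in \cite{LWShi} by Kotschwar's energy method \cite{Kotschwar}.
We use the same method, with an energy that involves neither connections nor
curvature.

\begin{prop}\label{prop-unique}
Two smooth solutions $\varphi,\varphi'$ of \eqref{flow} on $M\times[0,T]$ with
the same initial value coincide.
\end{prop}

\begin{proof}
Differentiating $*_\varphi\tau=-d\psi$ in time and using \eqref{dtau}, we find
$\pt_t(*_\varphi\tau)=d(*_\varphi d\tau-\frac13|\tau|_{g_\varphi}^2\psi)$. Thus
\[
 \pt_t\varphi=d\tau,\qquad
 *_\varphi\pt_t\tau=d\bigl(*_\varphi d\tau+F(\varphi,\tau)\bigr)
 +H(\varphi,\tau,d\tau)
\]
for smooth pointwise functions $F$ and $H$, and likewise for $\varphi',\tau'$.
Put $\sigma=\varphi-\varphi'$ and $w=\tau-\tau'$, and in this proof take norms
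with respect to $g_{\varphi(t)}$. The forms $d\tau'$ and $\pt_t\tau'$ are
bounded, and smooth maps are Lipschitz on compact sets. Subtracting the two
systems therefore gives
\[
 \pt_t\sigma=dw,\qquad *_\varphi\pt_tw=d(*_\varphi dw+p)+q,
\]
with $|p|\le C(|\sigma|+|w|)$ and $|q|\le C(|\sigma|+|w|+|dw|)$. Wedge the
second equation with $w$ and integrate by parts. As $\pt_tg_\varphi$ is bounded,
the energy $E=\|\sigma\|^2+\|w\|^2$ satisfies
\[
 \frac{dE}{dt}\le-2\|dw\|^2+CE^{1/2}\|dw\|+CE\le C'E .
\]
Since $E(0)=0$, we conclude that $E\equiv0$.
\end{proof}

\section{Estimates for exact forms}\label{sec-estimate}

In this section we choose $V$ and estimate the right-hand side of
\eqref{deturck}. Time plays no role here.

Given a $3$-form $\theta$, let $f$ and $\alpha$ be its components
\eqref{three-forms} with respect to $\bar\varphi$. By \eqref{two-forms} there is
a unique vector field $V(\theta)$ such that
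\begin{equation}\label{V}
 V(\theta)\lrcorner\bar\varphi
 =7\,{*}(df\wedge\bar\psi)+2\bigl(d\alpha+{*}(d\alpha\wedge\bar\varphi)\bigr).
\end{equation}
Since $\bar\varphi$ is parallel, so are the maps $\theta\mapsto f$ and
$\theta\mapsto\alpha$. Hence $V(\theta)=v(\nabla\theta)$ for a fixed linear
bundle map $v$. Choose $\rho\in(0,1]$ so that $\bar\varphi+\theta$ is positive
wherever $|\theta|<\rho$.

\begin{lem}\label{lem-gauge}
There is a smooth fibre-preserving map
\[
 A\colon\{\theta\in\Lambda^3T^*M:|\theta|<\rho\}\to
 \Hom(T^*M\otimes\Lambda^3T^*M,\Lambda^2T^*M),
\]
vanishing on the zero section, with the following property. If $\theta$ is
closed, $\|\theta\|_{C^0}<\rho$ and $\varphi=\bar\varphi+\theta$, then
$\Delta_\varphi\varphi+\cL_{V(\theta)}\varphi$ equals the exact form
\begin{equation}\label{N}
 N(\theta):=-\Delta\theta+d\bigl(A(\theta)\nabla\theta\bigr).
\end{equation}
\end{lem}

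\begin{proof}
As $d\varphi=0$, we have
$\Delta_\varphi\varphi+\cL_{V(\theta)}\varphi
=d(d^*_\varphi\varphi+V(\theta)\lrcorner\varphi)$.
The map $\Theta$ commutes with parallel transport and $\nabla\bar\varphi=0$, so
$\nabla_X\Theta(\varphi)=D\Theta_\varphi(\nabla_X\theta)$. In a local frame
$e_i$ with dual coframe $e^i$, it follows that
\[
 d^*_\varphi\varphi+V(\theta)\lrcorner\varphi
 =-{*_\varphi}\sum_ie^i\wedge D\Theta_\varphi(\nabla_{e_i}\theta)
  +v(\nabla\theta)\lrcorner\varphi
 =:B(\theta)\nabla\theta .
\]
The middle expression is linear in $\nabla\theta$, and its coefficient
$B(\theta)$ is a smooth pointwise function of $\varphi=\bar\varphi+\theta$. To
find $B(0)$, replace $\varphi$ by $\bar\varphi$ in this coefficient. Since
$D\Theta_{\bar\varphi}$ is parallel and $d\bar\varphi=0=d\bar\psi$, equations
\eqref{DTheta} and \eqref{V} give
\begin{align}
 B(0)\nabla\theta
 &=-{*}d\bigl(-{*}\theta+7f\bar\psi+2\alpha\wedge\bar\varphi\bigr)
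   +V(\theta)\lrcorner\bar\varphi\nonumber\\
 &=-d^*\theta-7\,{*}(df\wedge\bar\psi)-2\,{*}(d\alpha\wedge\bar\varphi)
   +V(\theta)\lrcorner\bar\varphi\nonumber\\
 &=-d^*\theta+2\,d\alpha .\label{B0}
\end{align}
Hence $d(B(0)\nabla\theta)=-dd^*\theta=-\Delta\theta$, and we may take
$A(\theta)=B(\theta)-B(0)$.
\end{proof}

With $K$ as in \eqref{poincare}, we fix $\epsilon\in(0,\rho)$ once and for all
so that, in the operator norm,
\begin{equation}\label{eps}
 |A(\theta)|\le\frac1{4K}\quad\text{whenever }|\theta|\le\epsilon .
\end{equation}
The next lemma is our main estimate. The same $\epsilon$ serves for every $m$
because the top-order term is always controlled by the first-order inequality
\eqref{poincare}, applied to $\Delta^m\theta$.

\begin{lem}\label{lem-energy}
There are constants $c_m\ge0$, with $c_0=0$, such that for all integers $m\ge0$
and all $\theta\in\cE$ with $\|\theta\|_{C^1}\le\epsilon$,
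\begin{equation}\label{energy}
 2\langle\Delta^mN(\theta),\Delta^m\theta\rangle
 \le-\lambda_1\|\Delta^m\theta\|^2+c_m\|\theta\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Constants $C$ depend only on $\bar\varphi$, $\epsilon$ and $m$. Put
\[
 a=A(\theta),\qquad u=\nabla\theta,\qquad \eta=\Delta^m\theta\in\cE,\qquad
 R=\Delta^m(au)-a\nabla\eta .
\]
By \eqref{eps} and \eqref{poincare}, $\|a\nabla\eta\|\le\frac14\|d^*\eta\|$.
Since $\Delta$ commutes with $d$,
\begin{align}
 \langle\Delta^mN(\theta),\eta\rangle
 &=-\|d^*\eta\|^2+\langle a\nabla\eta+R,\,d^*\eta\rangle\nonumber\\
 &\le-\tfrac34\|d^*\eta\|^2+\|R\|\,\|d^*\eta\|
 \le-\tfrac58\|d^*\eta\|^2+2\|R\|^2 .\label{top}
\end{align}
If $m=0$ then $R=0$, and \eqref{energy} follows from \eqref{poincare}.

Let $m\ge1$. We claim that $\|R\|\le C\|\eta\|$. With $L=(\nabla^*\nabla)^m$,
write
\[
 R=(\Delta^m-L)(au)+\bigl(L(au)-aLu\bigr)+a\,(L\nabla-\nabla\Delta^m)\theta .
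\]
The operators $\Delta^m$ and $L$ have the same scalar principal symbol. So
$\Delta^m-L$ has order at most $2m-1$, and $L\nabla-\nabla\Delta^m$ has order at
most $2m$. The Leibniz rule now gives
\[
 |R|\le C|\theta|
 +C\sum_{\substack{i+j\le2m\\ j\le2m-1}}|\nabla^ia|\,|\nabla^ju| .
\]
Each derivative of $A$ is bounded on the compact set $\{|\theta|\le\epsilon\}$,
so by the chain rule
\[
 |\nabla^ia|\le C+C\sum_{r=1}^{i}\ \sum_{l_1+\dots+l_r\le i-r}
 |\nabla^{l_1}u|\cdots|\nabla^{l_r}u| .
\]
Thus $|R|$ is bounded by $C|\theta|$ plus finitely many products of the form in
\eqref{moser}, each carrying at most $2m-1$ derivatives of $u$ in total. As
$\|u\|_{C^0}\le1$, we obtain from \eqref{moser} and \eqref{equiv} that
\[
 \|R\|\le C\|\theta\|+C\|u\|_{W^{2m-1,2}}\le C\|\theta\|_{W^{2m,2}}
 \le C\|\eta\|,
\]
as claimed.

Taking $\kappa$ small in \eqref{interp}, we deduce that
$2\|R\|^2\le\frac18\|d^*\eta\|^2+\frac12c_m\|\theta\|^2$ for some $c_m$. Then
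\eqref{top} gives
$2\langle\Delta^mN(\theta),\eta\rangle\le-\|d^*\eta\|^2+c_m\|\theta\|^2$, and
\eqref{energy} again follows from \eqref{poincare}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We first solve the Laplacian--DeTurck flow and then undo the gauge. By Lemma
\ref{lem-gauge}, the next result says that $\tilde\varphi=\bar\varphi+\theta$
solves \eqref{deturck} with $V=V(\theta)$ and converges to $\bar\varphi$.

\begin{thm}\label{thm-deturck}
There is a $\delta>0$ such that, for every $\theta_0\in\cE$ with
$\|\theta_0\|_{W^{6,2}}<\delta$, the problem
\[
 \pt_t\theta=N(\theta),\qquad\theta(0)=\theta_0
\]
has a smooth solution on $M\times[0,\infty)$ with $\theta(t)\in\cE$ and
$\|\theta(t)\|_{C^1}\le\epsilon/2$. For all $j,k\ge0$ there is a constant
$C_{j,k}$, depending on $\theta_0$, such that
\begin{equation}\label{decay}
 \|\pt_t^j\theta(t)\|_{C^k}\le C_{j,k}\,e^{-\lambda_1t/4}\qquad(t\ge0).
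\end{equation}
\end{thm}

\begin{proof}
By \eqref{equiv} and Sobolev embedding, there is a constant $S$ with
$\|\eta\|_{C^1}\le S\|\Delta^3\eta\|$ for all $\eta\in\cE$. Put
\[
 Q_m=\|\Delta^m\theta_0\|^2+c_m\lambda_1^{-1}\|\theta_0\|^2,
\]
and choose $\delta$ so that $\|\theta_0\|_{W^{6,2}}<\delta$ implies
$SQ_3^{1/2}\le\epsilon/2$. For $m>3$ the numbers $Q_m$ are finite but need not
be small.

Let $\cE_n$ be the span of $\omega_1,\dots,\omega_n$, and let
$P_n\colon\cE\to\cE_n$ be the $L^2$-orthogonal projection. It commutes with
$\Delta$, so it increases none of the norms $\|\Delta^m\cdot\|$. Consider the
ordinary differential equation
\begin{equation}\label{ode}
 \frac{d\theta_n}{dt}=P_nN(\theta_n),\qquad\theta_n(0)=P_n\theta_0
\end{equation}
in the finite-dimensional ball
$U_n=\{\theta\in\cE_n:\|\theta\|_{C^1}<\epsilon\}$. Its right-hand side is
smooth, and $\|P_n\theta_0\|_{C^1}\le SQ_3^{1/2}<\epsilon$, so it has a maximal
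solution in $U_n$. Since $\Delta^m\theta_n\in\cE_n$, the projection drops out
when we differentiate $\|\Delta^m\theta_n\|^2$, and Lemma \ref{lem-energy} gives
\[
 \frac d{dt}\|\Delta^m\theta_n\|^2
 =2\langle\Delta^mN(\theta_n),\Delta^m\theta_n\rangle
 \le-\lambda_1\|\Delta^m\theta_n\|^2+c_m\|\theta_n\|^2 .
\]
For $m=0$ this yields $\|\theta_n(t)\|^2\le e^{-\lambda_1t}\|\theta_0\|^2$.
Inserting that bound for general $m$ and integrating, we get
\begin{equation}\label{uniform}
 \|\Delta^m\theta_n(t)\|^2
 \le e^{-\lambda_1t}\bigl(\|\Delta^m\theta_0\|^2+c_mt\|\theta_0\|^2\bigr)
 \le Q_m\,e^{-\lambda_1t/2}.
\end{equation}
The case $m=3$ shows that $\|\theta_n(t)\|_{C^1}\le\epsilon/2$. So $\theta_n$
stays in a compact subset of $U_n$, and therefore exists and satisfies
\eqref{uniform} for all $t\ge0$.

By \eqref{uniform}, \eqref{equiv} and Sobolev embedding, the forms $\theta_n(t)$
are bounded in every $C^k$, uniformly in $n$ and $t$. The same then holds for
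$N(\theta_n)$, and hence for $d\theta_n/dt=P_nN(\theta_n)$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in
every $C^k$, uniformly on bounded time intervals. The limit
$\theta\colon[0,\infty)\to\cE$ is continuous in every $C^k$, and it satisfies
\eqref{uniform} and $\|\theta(t)\|_{C^1}\le\epsilon/2$. Integrate \eqref{ode} in
time, pair with a fixed $\omega_i$ and let $n\to\infty$. As the $\omega_i$ are
complete in $\cE$, we obtain
\[
 \theta(t)=\theta_0+\int_0^tN(\theta(t'))\,dt' .
\]
Hence $\pt_t\theta=N(\theta)$, and by induction on the number of time
derivatives $\theta$ is smooth on $M\times[0,\infty)$.

For $j=0$, \eqref{decay} follows from \eqref{uniform}. For $j\ge1$, the equation
expresses $\nabla^k\pt_t^j\theta$ as a smooth pointwise function of
$\theta,\nabla\theta,\dots,\nabla^{k+2j}\theta$ which vanishes when they all do.
So \eqref{decay} follows from the case $j=0$.
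\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\delta$ from Theorem \ref{thm-deturck} and apply that theorem to
$\theta_0=\varphi_0-\bar\varphi$. Put $\tilde\varphi(t)=\bar\varphi+\theta(t)$
and $V_t=V(\theta(t))$. Since $V_t$ is linear in $\nabla\theta(t)$, it is
$O(e^{-\lambda_1t/4})$ together with each of its space and time derivatives.

Introduce the time variable $s=t/(1+t)\in[0,1)$, for which
$\pt_s=(1+t)^2\pt_t$, and set
\[
 Y_s=-(1+t)^2\,V_t .
\]
The field $Y$ and each of its derivatives on $M\times[0,1)$ are bounded by a
polynomial in $t$ times $e^{-\lambda_1t/4}$, so they tend uniformly to zero as
$s\to1$. Setting $Y_s=0$ for $s\ge1$ therefore gives a smooth time-dependent
vector field on the compact manifold $M$. Its flow $(\Phi_s)_{s\in[0,1]}$, with
$\Phi_0=\mathrm{id}$, is a smooth isotopy. Define
\[
 \phi_t=\Phi_{t/(1+t)},\qquad\phi_\infty=\Phi_1\in\Diff^0(M),\qquad
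 \varphi(t)=\phi_t^*\tilde\varphi(t).
\]
Then $\pt_t\phi_t=-V_t\circ\phi_t$, each $\varphi(t)$ is a closed $\GG_2$
structure, and $\varphi(0)=\varphi_0$. By Lemma \ref{lem-gauge} and
diffeomorphism invariance,
\begin{equation}\label{pullback}
 \pt_t\varphi=\phi_t^*\bigl(\pt_t\theta-\cL_{V_t}\tilde\varphi\bigr)
 =\phi_t^*\bigl(\Delta_{\tilde\varphi}\tilde\varphi\bigr)
 =\Delta_\varphi\varphi .
\end{equation}
Thus $\varphi(t)$ solves \eqref{flow} for all $t\ge0$, and it is the only smooth
solution by Proposition \ref{prop-unique}.

As $t\to\infty$ we have $\phi_t\to\phi_\infty$ and
$\tilde\varphi(t)\to\bar\varphi$ smoothly, so
$\varphi(t)\to\phi_\infty^*\bar\varphi$ smoothly. Finally, the operators
$\Phi_s^*$, $s\in[0,1]$, are uniformly bounded on each $C^k$. The first equality
in \eqref{pullback} and \eqref{decay} then give
$\|\pt_t\varphi\|_{C^k}=O(e^{-\lambda_1t/4})$, and integrating from $t$ to
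$\infty$ shows that the convergence is exponential.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} L.~Bedulli and L.~Vezzoni, \emph{Stability of geometric flows of
closed forms}, Adv. Math. \textbf{364} (2020), 107030; arXiv:1811.09416.

\bibitem{Bryant} R.~L.~Bryant, \emph{Some remarks on $\GG_2$-structures},
Proceedings of G\"okova Geometry-Topology Conference 2005, G\"okova, 2006,
75--109.

\bibitem{BX} R.~L.~Bryant and F.~Xu, \emph{Laplacian flow for closed
$\GG_2$-structures: short time behavior}, arXiv:1101.2004.

\bibitem{DeTurck} D.~M.~DeTurck, \emph{Deforming metrics in the direction of
their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Hamilton} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Joyce} D.~D.~Joyce, \emph{Compact manifolds with special holonomy},
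Oxford University Press, Oxford, 2000.

\bibitem{Kotschwar} B.~Kotschwar, \emph{An energy approach to the problem of
uniqueness for the Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014), 149--176.

\bibitem{LL} C.~Li and Y.~Li, \emph{$C^0$ stability of torsion-free $\GG_2$
structures along the Laplacian flow}, arXiv:2611.26144.

\bibitem{Lions} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{LWShi} J.~D.~Lotay and Y.~Wei, \emph{Laplacian flow for closed $\GG_2$
structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal.
\textbf{27} (2017), 165--233; arXiv:1504.07367.

\bibitem{LW} J.~D.~Lotay and Y.~Wei, \emph{Stability of torsion-free $\GG_2$
structures along the Laplacian flow}, J. Differential Geom. \textbf{111} (2019),
495--526; arXiv:1504.07771.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial differential equations III:
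Nonlinear equations}, 2nd ed., Springer, New York, 2011.

\bibitem{Warner} F.~W.~Warner, \emph{Foundations of differentiable manifolds and
Lie groups}, Springer, New York, 1983.

\bibitem{XY} F.~Xu and R.~Ye, \emph{Existence, convergence and limit map of the
Laplacian flow}, arXiv:0912.0074.

\end{thebibliography}

\end{document}
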